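\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amsthm,amssymb,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf 1}
\newcommand{\Lo}{\psi(-L_{|D})}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}

\title{Semilinear problems for spectral non-local operators\\ by a single monotone iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Bio\v ci\'c and Wagner on semilinear problems for $\Lo$ in a bounded $C^{1,1}$ open set with a nonhomogeneous boundary condition. The largest solution between a subsolution and a supersolution is obtained as the limit of one explicit decreasing sequence, although the nonlinearity is only continuous in the unknown. The argument uses no compactness, fixed point theorem, Kato inequality, Zorn's lemma or theory of harmonic functions. It applies to every unbounded Bernstein function $\psi$ vanishing at zero. For the interpolated fractional Laplacian it also reaches the critical exponent for sign-changing nonlinearities.
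\end{abstract}

\section{Introduction}

Let $D\subset\R^d$, $d\ge2$, be a bounded $C^{1,1}$ open set. This article concerns the problem
\begin{equation}\label{eq:problem}
\begin{cases}
\Lo u(x)=f(x,u(x)),&\text{in }D,\\
\dfrac{u}{P\sigma}=\zeta,&\text{on }\partial D.
\end{cases}
\end{equation}
The operator $L_{|D}=-\phi(-\Delta)_{|D}$ generates a killed subordinate Brownian motion, and $\psi$ is a Bernstein function. The datum $\zeta$ is a finite signed measure on $\partial D$, and $P\sigma$ is the Poisson potential of the surface measure $\sigma$. The model case is the interpolated fractional Laplacian, for which $\phi(\lambda)=\lambda^{\beta/2}$ and $\psi(\lambda)=\lambda^{\alpha/2}$, $\alpha,\beta\in(0,2)$.

Bio\v ci\'c and Wagner \cite{BW} solved \eqref{eq:problem} in the weak-dual sense. Their central result is a sub- and supersolution theorem for $\zeta=0$ \cite[Theorem 8.3]{BW}. It is accompanied by existence theorems for general $\zeta$ and non-positive, non-negative or signed $f$ \cite[Theorems 8.4--8.6]{BW}. We prove one theorem which contains the first result and gives the other three by a choice of barriers. No result of \cite{BW} is used.

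\subsection*{State-of-the-art}

The proofs in \cite{BW} follow \cite{AD,Bio}; see \cite{MP} for the method in the case of the Laplacian. A truncated equation is solved with the theorems of Arzel\`a--Ascoli and Schauder. The truncation is removed by Kato's inequality, which is derived from Dirichlet form theory, and extremal solutions are found with Zorn's lemma. For non-positive $f$ and $\zeta\neq0$, the Poisson potential of $\zeta$ is shown to be harmonic in the probabilistic sense and is approximated by Green potentials. A second compactness argument then passes to the limit.

There are also abstract approaches. Bogdan and Hansen \cite{BH} treat monotone absorption terms on balayage spaces by Schauder's theorem. Klimsiak \cite{K1} obtains maximal solutions between sub- and supersolutions for Dirichlet operators, using probabilistic potential theory. The closest work is \cite{K2}, where the method is developed for resolvent equations in which a supermedian function plays the role of the boundary datum. We take the same view of the boundary datum. The proofs in \cite{K2} rest on a Deny-type compactness theorem, a Kato-type inequality and the realization of the resolvent by a right process. None of these is needed here.

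Our argument combines familiar ideas. Monotone iteration with a fixed shift is classical for one-sided Lipschitz nonlinearities \cite{Sat,Ama}. Inf- and sup-convolutions were used to construct extremal solutions of backward stochastic equations in \cite{LS}. Step sizes with a divergent sum are standard for products of resolvents \cite{BL}. Our comparison lemma is a form of $L^1$ accretivity, as in \cite{BS}. We are not aware of an earlier use of the diagonal iteration below for problems such as \eqref{eq:problem}.

\subsection*{Main results}

\noindent\textbf{Semilinear problems:} Theorem \ref{t:main} gives a smallest and a largest solution of \eqref{eq:problem} between a subsolution and a supersolution, together with continuity and uniqueness. Write $G_n=(n+\Lo)^{-1}$. After truncating $f$ to a function $F$, we iterate
\[
v_n=G_n\Big(\sup_{t\le v_{n-1}}\big(F(\cdot,t)+nt\big)\Big),\qquad n=1,2,\dots.
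\]
The supremum makes each step order preserving. Its effect disappears in the limit because the shift $n$ tends to infinity, and the limit solves the equation because $\sum1/n=\infty$.

Theorem 8.3 of \cite{BW} is a special case, see Remark \ref{r:BW}. Theorems 8.4--8.6 are contained in Theorem \ref{t:three}, and Theorems 8.7--8.9, on the interpolated fractional Laplacian, in Theorem \ref{t:frac}.

\medskip
\noindent\textbf{The boundary condition:} Once the Poisson kernel is constructed, we need only know that Poisson potentials are continuous, integrable and supermedian. The last two properties follow from Fatou's lemma. Since the barriers may have boundary data different from $\zeta$, no approximation of $\zeta$ is required. The Martin representation and the weak trace theorem of \cite{BW} play no role, and we do not reprove them.

Apart from textbook facts, the general theorems use two published results on the linear operator $L_{|D}$: heat kernel bounds and boundary regularity. Both kinds of input are also used in \cite{BW}. A Green function estimate is cited only for the fractional example.

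\paragraph*{Organization of the article and notation.}
Section \ref{s:prelim} states the cited results and introduces the resolvent. Section \ref{s:pot} treats Green and Poisson potentials, and Section \ref{s:lin} the linear problem. Section \ref{s:semi} contains the iteration and the existence theorems.

We put $\delta(x)=\operatorname{dist}(x,D^c)$, and $f(u)$ stands for the function $x\mapsto f(x,u(x))$. The symbols $\lesssim$ and $\asymp$ denote one- and two-sided bounds up to constants. All functions are Borel. Relations between integrable functions are meant almost everywhere.

\section{Preliminaries}\label{s:prelim}

As in \cite{BW}, $\phi$ is a complete Bernstein function with $\phi(0+)=0$ and
\[
c_1\lambda^{\gamma_1}\phi(t)\le\phi(\lambda t)\le c_2\lambda^{\gamma_2}\phi(t),\qquad \lambda,t\ge1,
\]
for some $c_1,c_2>0$ and $0<\gamma_1\le\gamma_2<1$. In \cite{BW} the same is assumed of $\psi$. We only assume that $\psi$ is an unbounded Bernstein function with $\psi(0+)=0$.

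Let $X$ be the L\'evy process with characteristic exponent $\phi(|\xi|^2)$, and let $j$ be its decreasing radial L\'evy density. The renewal function $V$ of $X$ is continuous and increasing, with $V(r)\asymp\phi(r^{-2})^{-1/2}$, see \cite[Section 2.2]{KKLL}. Set $w=V(\delta)$.

\subsection*{Transition kernels}

The process $X$ killed upon leaving $D$ has a symmetric, jointly continuous transition density $p_D(t,x,y)$. Denote its semigroup by $(P_t^D)$, and the bottom of the spectrum of $-L_{|D}$ by $\lambda_1>0$. We use the following two results.

\begin{enumerate}[label=(\textbf{H\arabic*})]
\item\label{H1} \cite[Theorem 1.5(iii) and Corollary 1.6]{CKS} For every $t_0>0$,
\begin{equation}\label{eq:large}
p_D(t,x,y)\asymp e^{-\lambda_1t}w(x)w(y),\qquad t\ge t_0,\ x,y\in D,
\end{equation}
with constants depending on $t_0$. Moreover, for some $c>0$,
\begin{equation}\label{eq:small}
p_D(t,x,y)\lesssim w(y)\sqrt t\,j(c|x-y|),\qquad 0<t\le1,\ x,y\in D.
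\end{equation}
\item\label{H2} \cite[Theorem 1.2 and Section 3]{KKLL} If $g$ is bounded and continuous on $D$, then $w^{-1}\int_0^\infty P_t^Dg\,dt$ is uniformly H\"older continuous on $D$. In particular, it extends continuously to $\ol D$.
\end{enumerate}

The eigenfunction expansion in the next proof is used for the same purpose in \cite[Lemma A.1]{BW}. We bound the eigenfunctions directly from \eqref{eq:large}, instead of by a bootstrap.

\begin{lem}\label{l:heat}
There is a function $\varphi_1\asymp w$ with $P_t^D\varphi_1=e^{-\lambda_1t}\varphi_1$. For each $t>0$, the function $k_t(x,y)=p_D(t,x,y)/w(y)$ has a bounded continuous extension to $D\times\ol D$. For each $r>0$,
\begin{equation}\label{eq:k}
k_t(x,y)\le c_re^{-\lambda_1t},\qquad t>0,\ |x-y|>r.
\end{equation}
\end{lem}

\begin{proof}
The kernel of $P_t^D$ is bounded, continuous and positive. Hence $L^2(D)$ has an orthonormal basis of bounded continuous functions $\varphi_i$ with $P_t^D\varphi_i=e^{-\lambda_it}\varphi_i$ and $\varphi_1\ge0$, and $\sum_ie^{-\lambda_it}<\infty$ for all $t>0$. Applying \eqref{eq:large} to $\varphi_i=e^{\lambda_it/4}P^D_{t/4}\varphi_i$ gives
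\[
\varphi_1\asymp w,\qquad |\varphi_i|\le c_te^{\lambda_it/4}w,
\]
with $c_t$ independent of $i$. Since $\varphi_i=\lambda_i\int_0^\infty P_t^D\varphi_i\,dt$, the quotient $\varphi_i/w$ extends continuously to $\ol D$ by \ref{H2}. The series
\[
k_t(x,y)=\sum_ie^{-\lambda_it}\varphi_i(x)\frac{\varphi_i(y)}{w(y)}
\]
has terms of order $e^{-\lambda_it/2}$, so it converges uniformly on $D\times\ol D$. Finally, \eqref{eq:k} follows from \eqref{eq:small} for $t\le1$ and from \eqref{eq:large} for $t\ge1$.
\end{proof}

\subsection*{Green functions}

Let $(T_s)$ be the subordinator with Laplace exponent $\psi$. Since $\psi$ is unbounded, $T_s>0$ almost surely for $s>0$. The transition density associated with $\Lo$ is $r_D(s,x,y)=\mathbb E\,p_D(T_s,x,y)$. For $n\ge0$ put
\[
G_n(x,y)=\int_0^\infty e^{-ns}r_D(s,x,y)\,ds,\qquad G_ng(x)=\int_DG_n(x,y)g(y)\,dy.
\]
The Green function of $\Lo$ is $G=G_0$. Let $U(dt)=\int_0^\infty\mathbb P(T_s\in dt)\,ds$, a measure on $(0,\infty)$, and let $\mu=\psi(\lambda_1)>0$. Then
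\begin{equation}\label{eq:G}
G(x,y)=\int_0^\infty p_D(t,x,y)\,U(dt),\qquad \int_0^\infty e^{-\lambda_1t}\,U(dt)=\frac1\mu.
\end{equation}

We work in the space $E=L^1(D,w(x)dx)$, with the equivalent norm $\|g\|=\int_D|g|\varphi_1\,dx$. The kernels $G_n$ are non-negative and symmetric, and $G_n\varphi_1=\varphi_1/(n+\mu)$. Therefore
\begin{equation}\label{eq:norm}
\|G_ng\|\le\frac{\|g\|}{n+\mu},\qquad g\in E.
\end{equation}
The Chapman--Kolmogorov equation gives the identity of kernels
\begin{equation}\label{eq:res}
G=G_n+nG_nG=G_n+nGG_n.
\end{equation}
Consequently, for $v,g\in E$,
\begin{equation}\label{eq:shift}
v=Gg\quad\Longleftrightarrow\quad v=G_n(g+nv).
\end{equation}

\section{Green potentials and the Poisson kernel}\label{s:pot}

\begin{lem}\label{l:green}
\begin{enumerate}[label=(\roman*)]
\item If $G|g|(x)<\infty$ for some $x\in D$, then $g\in E$.
\item If $g\in E$ is locally bounded, then $Gg\in C(D)$.
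\end{enumerate}
\end{lem}

\begin{proof}
(i) Choose $t_0>0$ with $U([t_0,\infty))>0$. Then \eqref{eq:large} and \eqref{eq:G} give $G(x,y)\gtrsim w(x)w(y)$.

(ii) For $t>0$, the function $P_t^Dg=\int_Dk_t(\cdot,y)g(y)w(y)\,dy$ is continuous by Lemma \ref{l:heat}. Let $B=B(x_0,2r)$ have closure in $D$. On $B$ we have $|g|\lesssim\varphi_1$, and outside $B$ we use \eqref{eq:k}. For $x\in B(x_0,r)$ this yields
\[
P_t^D|g|(x)\lesssim P_t^D\varphi_1(x)+e^{-\lambda_1t}\|g\|\lesssim e^{-\lambda_1t},\qquad t>0.
\]
By \eqref{eq:G} and dominated convergence, $Gg=\int_0^\infty P_t^Dg\,U(dt)$ is continuous at $x_0$.
\end{proof}

\begin{prop}\label{p:poisson}
The Poisson kernel
\[
P(x,z)=\lim_{D\ni y\to z}\frac{G(x,y)}{w(y)},\qquad x\in D,\ z\in\partial D,
\]
exists and is continuous, and the limit is locally uniform in $x$. For every finite signed measure $\zeta$ on $\partial D$, the function $P\zeta=\int_{\partial D}P(\cdot,z)\,\zeta(dz)$ belongs to $C(D)\cap E$. If $\zeta\ge0$, then
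\begin{equation}\label{eq:super}
nG_nP\zeta\le P\zeta,\qquad n\ge1.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:k}, \eqref{eq:G} and dominated convergence, $\int_0^\infty k_t(x,y)\,U(dt)$ is continuous on $\{(x,y)\in D\times\ol D:x\ne y\}$. It equals $G(x,y)/w(y)$ for $y\in D$. This proves the first assertion and the continuity of $P\zeta$. Next, for $x,y\in D$,
\[
\int_D\varphi_1(x')G(x',y)\,dx'\lesssim w(y),\qquad n\int_DG_n(x,x')G(x',y)\,dx'\le G(x,y),
\]
the latter by \eqref{eq:res}. Divide by $w(y)$ and let $y\to z$. Fatou's lemma gives $\|P(\cdot,z)\|\lesssim1$ and $nG_nP(\cdot,z)\le P(\cdot,z)$. It remains to integrate in $z$.
\end{proof}

\section{Linear Dirichlet problem for $\Lo$}\label{s:lin}

For $\xi\in C_c^\infty(D)$, Proposition \ref{p:poisson} shows that
\[
-\partial_VG\xi(z):=\lim_{D\ni y\to z}\frac{G\xi(y)}{w(y)}=\int_DP(x,z)\xi(x)\,dx,\qquad z\in\partial D.
\]
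We use the notion of solution from \cite{BW}.

\begin{defn}
Let $g\in E$ and let $\zeta$ be a finite signed measure on $\partial D$. A function $u\in L^1_{loc}(D)$ is a weak-dual solution of $\Lo u=g$ with boundary datum $\zeta$ if
\[
\int_Du\,\xi\,dx=\int_Dg\,G\xi\,dx-\int_{\partial D}\partial_VG\xi\,d\zeta,\qquad \xi\in C_c^\infty(D).
\]
It is a solution of \eqref{eq:problem} if $f(u)\in E$ and this holds with $g=f(u)$.
\end{defn}

By Fubini's theorem, the right-hand side equals $\int_D(Gg+P\zeta)\xi\,dx$. Hence $u$ solves \eqref{eq:problem} if and only if
\begin{equation}\label{eq:int}
f(u)\in E\qquad\text{and}\qquad u=Gf(u)+P\zeta.
\end{equation}
In particular, every solution belongs to $E$.

The following comparison principle takes the place of Kato's inequality.

\begin{lem}\label{l:comp}
Let $v=Gg-P\eta$, where $g\in E$ and $\eta$ is a finite non-negative measure on $\partial D$. If $g\le0$ on $\{v\ge0\}$, then $v\le0$.
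\end{lem}

\begin{proof}
Put $e_n=(g+nv)^+\1_{\{v<0\}}$. Then $0\le e_n\le g^+$ and $e_n\to0$ pointwise, so $\|e_n\|\to0$. The hypothesis gives $g+nv\le nv^++e_n$. By \eqref{eq:shift} and \eqref{eq:super},
\[
v=G_n(g+nv)+(nG_nP\eta-P\eta)\le G_n(nv^++e_n).
\]
The right-hand side is non-negative, so it also bounds $v^+$. Now \eqref{eq:norm} gives $(n+\mu)\|v^+\|\le n\|v^+\|+\|e_n\|$. Thus $\mu\|v^+\|\le\|e_n\|\to0$.
\end{proof}

\section{The semilinear problem}\label{s:semi}

We first solve the equation when the nonlinearity has an integrable bound. Only the positivity of $G_n$, \eqref{eq:norm} and \eqref{eq:shift} are used.

\begin{prop}\label{p:iter}
Let $F:D\times\R\to\R$ be continuous in the second variable, and let $|F(x,t)|\le M(x)$ for some $M\in E$. Then the equation $v=GF(v)$ has a largest and a smallest solution in $E$.
\end{prop}

\begin{proof}
For $n\ge1$ put
\[
F_n(x,t)=\sup_{r\ge0}\big(F(x,t-r)-nr\big).
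\]
The supremum may be taken over rational $r$, so $F_n$ is Borel. Moreover:
\begin{enumerate}[label=(\alph*)]
\item $-M\le F\le F_{n+1}\le F_n\le M$;
\item $F_n(x,t)+nt=\sup_{t'\le t}(F(x,t')+nt')$ is non-decreasing in $t$;
\item $F_n(x,t_n)\to F(x,t)$ whenever $t_n\to t$, since only $r\le2M(x)/n$ matter in the supremum.
\end{enumerate}
Start from $g_0=M$ and $v_0=GM$, and define
\[
v_n=G_n\big(F_n(v_{n-1})+nv_{n-1}\big),\qquad g_n=F_n(v_{n-1})+n(v_{n-1}-v_n).
\]
By \eqref{eq:shift}, $v_n=Gg_n$ for all $n$.

\textit{Step 1: the sequence decreases.} Suppose that $g_{n-1}\ge F_n(v_{n-1})$, which is true for $n=1$. By \eqref{eq:shift},
\[
v_{n-1}=G_n(g_{n-1}+nv_{n-1})\ge v_n.
\]
Then (b) and (a) give $g_n\ge F_n(v_n)\ge F_{n+1}(v_n)$, which completes the induction. In particular $g_n\ge-M$, so $v_n\ge-GM$. Hence $v_n$ decreases to some $v$, almost everywhere and in $E$.

\textit{Step 2: the limit is a solution.} By monotonicity, $\sum_n\|v_{n-1}-v_n\|=\|v_0-v\|<\infty$. Since $\sum_n1/n=\infty$, we have $n\|v_{n-1}-v_n\|\to0$ along a subsequence. By (a), (c) and dominated convergence, $F_n(v_{n-1})\to F(v)$ in $E$. So $g_n\to F(v)$ in $E$ along the subsequence, and $v_n=Gg_n$ yields $v=GF(v)$.

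\textit{Step 3: it is the largest solution.} If $\tilde v=GF(\tilde v)$, then $\tilde v\le v_0$. If $\tilde v\le v_{n-1}$, then \eqref{eq:shift}, (a) and (b) give
\[
\tilde v=G_n\big(F(\tilde v)+n\tilde v\big)\le G_n\big(F_n(v_{n-1})+nv_{n-1}\big)=v_n.
\]
Hence $\tilde v\le v$. For the smallest solution, apply the result to $-F(x,-t)$.
\end{proof}

\subsection{Existence results for semilinear problems}

From now on, $f:D\times\R\to\R$ is continuous in the second variable and $\zeta$ is a finite signed measure on $\partial D$.

\begin{thm}\label{t:main}
Let $\ul u=G\ul h+P\ul\zeta$ and $\ol u=G\ol h+P\ol\zeta$, where $\ul h,\ol h\in E$ and $\ul\zeta\le\zeta\le\ol\zeta$ are finite signed measures. Assume that, for some $M\in E$ and almost everywhere in $D$,
\[
\ul u\le\ol u,\qquad \ul h\le f(\ul u),\qquad f(\ol u)\le\ol h,\qquad \sup_{\ul u\le t\le\ol u}|f(\cdot,t)|\le M.
\]
\begin{enumerate}[label=(\roman*)]
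\item Problem \eqref{eq:problem} has solutions $u_1,u_2\in E$ such that every solution $u$ with $\ul u\le u\le\ol u$ satisfies $\ul u\le u_1\le u\le u_2\le\ol u$, and $\ul u\le u_1\le u_2\le\ol u$.
\item If $M$ is locally bounded, every solution between $\ul u$ and $\ol u$ has a continuous version.
\item If $f$ is non-increasing in the second variable, \eqref{eq:problem} has no other solution, whether between $\ul u$ and $\ol u$ or not; that is, the solution is unique.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Define
\[
F(x,t)=f\Big(x,\ \ul u(x)\vee\big((t+P\zeta(x))\wedge\ol u(x)\big)\Big),
\]
with $F=0$ on the null set where the assumptions fail. Then $|F|\le M$. Let $v=GF(v)$ and $u=v+P\zeta$. We have
\[
u-\ol u=G\big(F(v)-\ol h\big)-P(\ol\zeta-\zeta),\qquad
\ul u-u=G\big(\ul h-F(v)\big)-P(\zeta-\ul\zeta).
\]
On $\{u\ge\ol u\}$ it holds that $F(v)=f(\ol u)\le\ol h$, and on $\{u\le\ul u\}$ that $F(v)=f(\ul u)\ge\ul h$. Lemma \ref{l:comp} gives $\ul u\le u\le\ol u$. Thus $F(v)=f(u)$, and $u$ satisfies \eqref{eq:int}.

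Conversely, if $u$ is a solution between $\ul u$ and $\ol u$, then $v=u-P\zeta$ satisfies $v=GF(v)$. So (i) follows from Proposition \ref{p:iter}.

(ii) Since $|f(u)|\le M$, the function $Gf(u)+P\zeta$ is continuous by Lemma \ref{l:green}(ii) and Proposition \ref{p:poisson}.

(iii) For any two solutions, $u-\tilde u=G(f(u)-f(\tilde u))$, and $f(u)-f(\tilde u)\le0$ on $\{u\ge\tilde u\}$. Lemma \ref{l:comp} gives $u\le\tilde u$, and equality follows by symmetry.
\end{proof}

The results of \cite{BW} are stated under the following assumption.
\begin{enumerate}[label=(\textbf{F})]
\item\label{F} $|f(x,t)|\le q(x)\Lambda(|t|)$, where $q\ge0$ is locally bounded and $\Lambda:[0,\infty)\to[0,\infty)$ is non-decreasing.
\end{enumerate}

\begin{rem}\label{r:BW}
Theorem 8.3 of \cite{BW} is Theorem \ref{t:main} with $\ul\zeta=\zeta=\ol\zeta=0$ and $M=q\Lambda(|\ul u|\vee|\ol u|)$. It is assumed there that $M\in E$ and that $\ul u,\ol u$ are locally bounded, so $M$ is locally bounded. The condition $\ul h,\ol h\in E$ holds whenever the potentials $G\ul h$ and $G\ol h$ are well defined, by Lemma \ref{l:green}(i).
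\end{rem}

\begin{cor}\label{c:barrier}
Assume \ref{F}. Let $\varrho\ge0$ be locally bounded, and suppose that $M=q\Lambda(P|\zeta|+\varrho)$ satisfies $GM\le\varrho$. Then \eqref{eq:problem} has a continuous solution with $|u-P\zeta|\le\varrho$.
\end{cor}

\begin{proof}
The function $M$ is locally bounded, and $M\in E$ by Lemma \ref{l:green}(i). Take $\ul u=P\zeta-GM$ and $\ol u=P\zeta+GM$. For $\ul u\le t\le\ol u$ we have $|t|\le P|\zeta|+\varrho$, and so $|f(\cdot,t)|\le M$. Theorem \ref{t:main} applies with $\ul h=-M$, $\ol h=M$ and $\ul\zeta=\ol\zeta=\zeta$.
\end{proof}

We now recover \cite[Theorems 8.4--8.6]{BW}. The monotonicity of $f$ assumed there in case (b) is not needed. In case (c), boundedness replaces membership in $C_0(D)$; the choice of the constant is as in \cite{BJK,Bio}.

\begin{thm}\label{t:three}
Assume \ref{F}.
\begin{enumerate}[label=(\alph*)]
\item Let $f\le0$, $f(\cdot,0)=0$, $\zeta\ge0$ and $q\Lambda(P\zeta)\in E$. Then \eqref{eq:problem} has a solution $u\in C(D)\cap E$ with $0\le u\le P\zeta$.
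\item Let $f\ge0$, $\zeta\ge0$ and $G(q\Lambda(2P\zeta))\le P\zeta$. Then \eqref{eq:problem} has a solution $u\in C(D)\cap E$ with $P\zeta\le u\le2P\zeta$.
\item Let $Gq$ and $G(q\Lambda(2P|\zeta|))$ be bounded, and let $m>0$. Suppose that $\Lambda(t)/t\to0$ as $t\to\infty$, or that $m$ is sufficiently small. Then \eqref{eq:problem} with $mf$ in place of $f$ has a solution $u\in C(D)\cap E$ with $|u|\le C+P|\zeta|$ for some constant $C$.
\end{enumerate}
In each case the solution is unique if $f$ is non-increasing in the second variable.
\end{thm}

\begin{proof}
(a) Apply Theorem \ref{t:main} with $\ul h=\ol h=0$, $\ul\zeta=0$, $\ol\zeta=\zeta$ and $M=q\Lambda(P\zeta)$.

(b) Apply Corollary \ref{c:barrier} with $\varrho=P\zeta$. The lower bound follows from \eqref{eq:int}.

(c) Since $\Lambda(P|\zeta|+C)\le\Lambda(2P|\zeta|)+\Lambda(2C)$, Corollary \ref{c:barrier} applies to $mf$ with $\varrho=C$ as soon as
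\[
m\big(\|G(q\Lambda(2P|\zeta|))\|_\infty+\Lambda(2C)\|Gq\|_\infty\big)\le C.
\]
This holds for large $C$ if $\Lambda$ is sublinear, and for $C=1$ if $m$ is small.

Uniqueness is Theorem \ref{t:main}(iii).
\end{proof}

\subsection{Semilinear problems for the interpolated fractional Laplacian}

Let $\phi(\lambda)=\lambda^{\beta/2}$ and $\psi(\lambda)=\lambda^{\alpha/2}$, with $\alpha,\beta\in(0,2)$. Put
\[
b=\frac\beta2,\qquad s=\frac{\alpha\beta}2,\qquad a=1+b-s,\qquad H=P\sigma.
\]
Then $0<s<2b$, $a>0$ and $w\asymp\delta^b$. By \cite[Theorem 6.4]{KSV},
\begin{equation}\label{eq:Gsharp}
G(x,y)\asymp|x-y|^{s-d}\Big(1\wedge\frac{\delta(x)}{|x-y|}\Big)^b\Big(1\wedge\frac{\delta(y)}{|x-y|}\Big)^b.
\end{equation}
A function $\zeta$ on $\partial D$ is identified with the measure $\zeta\sigma$. The next estimates are known, see \cite{AGV,BW}; we include a proof for completeness.

\begin{lem}\label{l:frac}
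It holds that $H\asymp\delta^{-a}$, and $G(\delta^{\varepsilon-1-b})\lesssim\delta^\varepsilon H$ for $0<\varepsilon\le1$. If $\zeta\in C(\partial D)$, then $P\zeta(x)/H(x)\to\zeta(z)$ as $x\to z\in\partial D$.
\end{lem}

\begin{proof}
Fix $x\in D$ and let $r$ run through the numbers $2^{i-1}\delta(x)$, $i\ge0$. In boundary charts one sees that
\[
\sigma(\partial D\cap B(x,2r))\lesssim r^{d-1},\qquad \int_{D\cap B(x,2r)}\delta(y)^{\varepsilon-1}dy\lesssim r^{d-1+\varepsilon},
\]
and that $\sigma(\partial D\cap B(x,2\delta(x)))\gtrsim\delta(x)^{d-1}$. By \eqref{eq:Gsharp}, $P(x,z)\asymp\delta(x)^b|x-z|^{s-d-2b}$. Summing over the annuli $r\le|x-z|<2r$ gives
\[
\delta(x)^{-a}\lesssim H(x)\lesssim\delta(x)^b\sum_rr^{s-2b-1}\lesssim\delta(x)^{-a}.
\]
In the Green potential, the ball $B(x,\delta(x)/2)$ contributes at most a multiple of $\delta(x)^{\varepsilon-1-b+s}=\delta(x)^{\varepsilon-a}$. Since $s-2b-1+\varepsilon<0$, the annuli contribute at most a multiple of
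\[
\delta(x)^b\sum_rr^{s-2b-1+\varepsilon}\lesssim\delta(x)^{\varepsilon-a}.
\]
Finally, $P(x,y)\sigma(dy)/H(x)$ is a probability measure. As $x\to z$, its mass outside any fixed neighbourhood of $z$ is $O(\delta(x)^{a+b})$, which tends to zero.
\end{proof}

\begin{thm}\label{t:frac}
Let $\zeta\in C(\partial D)$ and $|f(x,t)|\le m\delta(x)^\theta|t|^p$, where $m,p>0$ and $\theta\in\R$. Put
\[
p^*=\frac{1+b+\theta}{a}=\frac{2+\beta+2\theta}{2+\beta-\alpha\beta}.
\]
\begin{enumerate}[label=(\roman*)]
\item Let $p<p^*$. Suppose that $f\le0$ and $\zeta\ge0$, or that $m$ is sufficiently small, or that $p<1$. Then \eqref{eq:problem} has a continuous solution such that
\begin{equation}\label{eq:pointwise}
\lim_{D\ni x\to z}\frac{u(x)}{P\sigma(x)}=\zeta(z),\qquad z\in\partial D.
\end{equation}
It can be taken non-negative if $\zeta\ge0$ and either $f\le0$ or $f\ge0$.
\item Let $p\ge p^*$, $|f(x,t)|=m\delta(x)^\theta|t|^p$ and $\zeta\not\equiv0$. Then no solution satisfies \eqref{eq:pointwise}. If also $f\ge0$ and $\zeta\ge0$, there is no solution at all.
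\end{enumerate}
\end{thm}

\begin{proof}
(i) The condition $p<p^*$ means that $\theta-ap>-1-b$. Hence $\delta^\theta H^p\lesssim\delta^{\varepsilon-1-b}$ for some $\varepsilon\in(0,1]$. It follows that $\delta^\theta H^p\in E$ and, by Lemma \ref{l:frac},
\begin{equation}\label{eq:gain}
G(\delta^\theta H^p)\lesssim\delta^\varepsilon H\lesssim H.
\end{equation}
If $f\le0$ and $\zeta\ge0$, use Theorem \ref{t:three}(a). Otherwise, take $K>\|\zeta\|_\infty$ and $\varrho=KH$ in Corollary \ref{c:barrier}. By \eqref{eq:gain}, $GM\le c\,m(2K)^pH$ with $c$ independent of $m$ and $K$. This is at most $KH$ if $m$ is small, or if $p<1$ and $K$ is large.

In all cases $|u|\lesssim H$. Therefore $|u-P\zeta|\le G|f(u)|\lesssim\delta^\varepsilon H$, and Lemma \ref{l:frac} gives \eqref{eq:pointwise}. Non-negativity follows from Theorem \ref{t:three}(a) if $f\le0$, and from \eqref{eq:int} if $f\ge0$.

(ii) Choose $z$ with $\zeta(z)\ne0$. If a solution satisfies \eqref{eq:pointwise}, then $|u|\gtrsim H$ in $D\cap B(z,r)$ for some $r>0$. The same is true of every solution when $f\ge0$ and $\zeta\ge0$, since then $u\ge P\zeta$. As $\theta-ap+b\le-1$, we obtain
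\[
\|f(u)\|\gtrsim\int_{D\cap B(z,r)}\delta(x)^{\theta-ap+b}\,dx=\infty,
\]
which contradicts \eqref{eq:int}.
\end{proof}

\begin{rem}
The choices $f=-\delta^\theta|t|^p$ and $f=m\delta^\theta|t|^p$ give \cite[Theorems 8.7 and 8.8]{BW}. Theorem 8.9 of \cite{BW} treats signed $f$ when $\theta>-s$, that is, when $p^*>1$. It covers $p<1$, and $1\le p<p^*-1$ with small $m$. Part (i) contains both cases and extends the second to all $p<p^*$.
\end{rem}

\end{document}
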